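# Submanifolds with constant Moebius curvature and flat normal bundle in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local structure of the umbilic-free immersions $f\colon M^n\to\mathbb R^m$, $n\ge 8$, with constant Moebius curvature and flat normal bundle, with no assumption on the codimension. On an open dense subset, $f$ is locally either a conformal product of two submanifolds of constant curvature, or is swept out by an $(n-1)$-dimensional submanifold of the same class as $f$.

## 1. Introduction

Wang [W] associated with every umbilic-free immersion $f\colon M^n\to\mathbb R^{n+p}$ a metric that is preserved by the conformal transformations of the ambient space, the *Moebius metric*. When this metric has constant sectional curvature, $f$ is said to have *constant Moebius curvature*. Hypersurfaces of dimension $n\ge4$ with this property were classified in [G] and [LMW].

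Antas and Tojeiro [AT] took up the problem in higher codimension, for submanifolds with flat normal bundle. For $n\ge5$ and $2p\le n$, they showed that these are cylinders, generalized cones or rotational submanifolds over submanifolds of constant curvature whose mean curvature vector has a prescribed length. Their proof starts from a principal normal of high multiplicity, which exists for $p\le n-3$ by a theorem of Moore [Mo]. In larger codimension all principal normals may be simple, and no foliation by spheres is then available. Related classes were later studied by Antas [A1], [A2] under extra hypotheses on the Moebius invariants or on the number of principal normals. To our knowledge, no general structure theorem was known when the principal normals are simple.

In this article we remove the restriction on the codimension for $n\ge8$. We show that $f$ is locally either a conformal product of two submanifolds of constant curvature, whose mean curvatures satisfy one explicit equation, or is obtained by moving an $(n-1)$-dimensional example along the orthogonal trajectories of a family of hyperspheres. The precise statement, with its converse, is Theorem 6.2. The examples of [AT] are the products in which one factor is an identity map.

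The proof starts from the observation that, in principal coordinates, the Moebius metric $\sum v_i^2du_i^2$ satisfies
$$\sum_i\phi_i(u_i)\,v_i^{-2}=1 .$$
Thus its eikonal equation has a separated solution, possibly complex. We then prove two results of independent interest.

* For irreducible coordinates and nonvanishing $\phi_i$, this *single* solution forces complete separability in the sense of Stäckel (Theorem 4.1). In a space form one is thus led to confocal quadrics.
* The Gauss and Codazzi equations along such a net have no solution in a finite-dimensional Lorentzian normal space (Theorem 5.1).

So the principal net is reducible, and a pole argument splits it.

The light-cone approach follows [DT] and [DOV]. The dimension counts in Section 4 adapt Castelnuovo's method for finite sets in projective space. The system in Section 5 is a quadratic expansion of a metric in the sense of [GLR]. The extrinsic splitting in Section 6 is a case of Tojeiro's theorem [T], whose short proof we include.

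## 2. Preliminaries

Our arguments are local. We pass to smaller open subsets without comment, so that ranks and other discrete data are constant and choices are smooth.

### 2.1. Lifts to the light cone

Let $\Psi\colon\mathbb R^m\to\mathbb V^{m+1}\subset\mathbb L^{m+2}$ be the standard isometric embedding into the light cone. A *lift* of $f\colon M^n\to\mathbb R^m$ is a positive multiple $F$ of $\Psi\circ f$. The Moebius metric is
$$\langle\,,\rangle^*=\rho^2\langle\,,\rangle_f,\qquad \rho^2=\tfrac n{n-1}\big(\|\alpha^f\|^2-n\|\mathcal H^f\|^2\big),$$
and it is induced by the *Moebius lift* $\rho\,\Psi\circ f$.

**Lemma 2.1.** *Let $F$ be a lift whose induced metric $ds^2$ has constant curvature $c$, and let $\alpha^F$ be diagonal in an orthonormal frame $X_1,\dots,X_n$. Set*
$$\zeta_i=\alpha^F(X_i,X_i)+\tfrac c2F,\qquad a_i=\langle\zeta_i,\zeta_i\rangle .$$
*Then $\langle\zeta_i,F\rangle=-1$, $\langle\zeta_i,\zeta_j\rangle=0$ for $i\ne j$, and the Moebius metric of $f$ is $(\sum_i a_i)\,ds^2$.*

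*Proof.* The first two assertions follow from $\langle F,F\rangle=0$ and the Gauss equation. Let $\eta_1,\dots,\eta_n$ be the principal normals of $f$, listed with multiplicity. Modulo $F$, the vector $\zeta_i-\zeta_j$ represents $\eta_i-\eta_j$, rescaled to the metric $ds^2$. It remains to use $\rho^2=\frac1{n-1}\sum_{i<j}\|\eta_i-\eta_j\|^2$ and $\|\zeta_i-\zeta_j\|^2=a_i+a_j$. ∎

### 2.2. Principal coordinates

Let $f$ have flat normal bundle and constant Moebius curvature $c$, and let $F$ be its Moebius lift. In terms of the Moebius second fundamental form $\beta$, the Blaschke tensor $\psi$ and a null normal field $Y$, one has
$$\alpha^F=\beta-\psi F-\langle\,,\rangle^*Y,\qquad (n-2)\psi=\mathrm{Ric}^*+III_\beta-(\mathrm{tr}\,\psi)\langle\,,\rangle^*$$
(see [W] and [DT, Chapter 9]). Hence $F$ has flat normal bundle and the same principal directions as $f$. Moreover, $\zeta_i=\zeta_j$ exactly when $\eta_i=\eta_j$.

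**Theorem 2.2** ([DOV]). *An isometric immersion of a conformally flat $M^n$, $n\ge4$, into Euclidean space, with flat normal bundle and a constant number of principal normals, locally admits orthogonal principal coordinates.*

Write $\langle\,,\rangle^*=\sum v_i^2du_i^2$ in such coordinates. Put $[n]=\{1,\dots,n\}$ and $I=\{0\}\cup[n]$, and set $v_0=1$, $a_0=-1$ and $\Gamma_{im}=\partial_i\log v_m$. Since the curvature is constant,
$$\partial_k\Gamma_{im}=\Phi_{ik}(\Gamma_{im},\Gamma_{km}),\qquad \Phi_{ik}(\gamma_i,\gamma_k):=\Gamma_{ik}\gamma_k+\Gamma_{ki}\gamma_i-\gamma_i\gamma_k, \tag{2.1}$$
for distinct $i,k\in[n]$ and $m\in I\setminus\{i,k\}$. The Codazzi equation reads
$$\nabla^\perp_{\partial_j}\zeta_i=\Gamma_{ji}(\zeta_j-\zeta_i),\qquad j\ne i. \tag{2.2}$$
It gives $\partial_ja_i=-2\Gamma_{ji}a_i$. Together with Lemma 2.1, this yields
$$a_i=\phi_i(u_i)\,v_i^{-2},\qquad \sum_{i\in I}a_i=0. \tag{2.3}$$

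Orthogonal null vectors of a Lorentzian space are proportional, so $a_i=a_j=0$ if and only if $\zeta_i=\zeta_j$. Since $a_i+a_j=\|\zeta_i-\zeta_j\|^2\ge0$, with equality only if $\zeta_i=\zeta_j$, we also have
$$\emptyset\ne C\subset[n],\quad \sum_{i\in C}a_i=0\quad\Longrightarrow\quad a_i=0\ \text{ for all } i\in C. \tag{2.4}$$

We call the coordinates *irreducible* if, for each $k\in[n]$, the functions $\Gamma_{km}$, $m\in I\setminus\{k\}$, are pairwise distinct at every point. Equivalently, each coordinate hypersurface has distinct nonzero principal curvatures in $M^n$.

### 2.3. Canonical lattices

Let $\nabla$ be a connection on a finite-dimensional $\mathbb C((z))$-space $\mathcal M$. By the Levelt–Turrittin theorem, after a ramification it is a sum of exponential twists of regular connections. This defines the Deligne–Malgrange lattices $\mathcal M^{\ge0}$ and $\mathcal M^{>0}$, whose exponents have real parts in $[0,1)$ and $(0,1]$, respectively (see [Ma] and [K, §2.4]). They are canonical, hence compatible with complex conjugation. The following properties are read off from the decomposition.

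* **(L1)** $\mathcal M^{>0}\subset\mathcal M^{\ge0}\subset z^{-1}\mathcal M^{>0}$.
* **(L2)** A horizontal nondegenerate bilinear form makes $\mathcal M^{\ge0}$ and $z^{-1}\mathcal M^{>0}$ dual lattices.
* **(L3)** Each element of $z^{-1}\mathcal M^{>0}$ is the derivative of an element of $\mathcal M^{>0}$. Horizontal elements lie in $\mathcal M^{\ge0}$.

## 3. Examples

**Example 3.1 (conformal products).** Let $\Theta\colon\mathbb Q^{m_0}_{\tilde c}\times\mathbb Q^{m_1}_{-\tilde c}\to\mathbb R^m$ be the standard conformal local diffeomorphism, which is the identity for $\tilde c=0$. Take isometric immersions with flat normal bundle
$$g_0\colon M_0^k\to\mathbb Q^{m_0}_{\tilde c},\qquad g_1\colon M_1^{n-k}\to\mathbb Q^{m_1}_{-\tilde c},\qquad 1\le k\le n-1 .$$
Assume that $M_0$ and $M_1$ have constant curvatures $b$ and $-b$; this is no condition on a one-dimensional factor. Assume also that a positive function $\ell$ on $M_0$ satisfies
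$$\mathrm{Hess}\,\ell+b\,\ell\,ds_0^2=0,\qquad \|\mathrm{grad}\,\ell\|^2+b\,\ell^2=-c, \tag{3.1}$$
$$k^2\|\mathcal H^{g_0}\|^2+(n-k)^2\|\mathcal H^{g_1}\|^2+n(n-2k)(b-\tilde c)=\ell^{-2}. \tag{3.2}$$
In particular, $\|\mathcal H^{g_1}\|$ is constant. Then $f=\Theta\circ(g_0\times g_1)$ has flat normal bundle and constant Moebius curvature $c$.

Indeed, by the Gauss equation, the left side of (3.2) is the function $\rho^2$ of $g_0\times g_1$. So the Moebius metric is $\ell^{-2}(ds_0^2+ds_1^2)$. On a plane spanned by $X,Y$, orthonormal for the product metric, its curvature is
$$\ell^2K(X,Y)+\ell\,\big(\mathrm{Hess}\,\ell(X,X)+\mathrm{Hess}\,\ell(Y,Y)\big)-\|\mathrm{grad}\,\ell\|^2=c .$$

These conditions are also necessary if the Moebius metric of $\Theta\circ(g_0\times g_1)$ has constant curvature $c$ and the form $\ell^{-2}(ds_0^2+ds_1^2)$ with $\ell\in C^\infty(M_0)$. The mixed planes give (3.1) for some function $b$, which is constant by differentiation. The other planes give the curvatures of the factors.

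**Example 3.2 (moving submanifolds).** Let $f_0\colon M^{n-1}\to\mathbb R^{m-1}$ have flat normal bundle and constant Moebius curvature $c$. Let $F_0\colon M^{n-1}\to\mathbb L^{m+1}=e_0^\perp\subset\mathbb L^{m+2}$ be its Moebius lift, where $e_0$ is a unit vector. Let $z(u)$ be a curve in $\mathbb L^{m+1}$ such that each function $v=\langle F_0,z(u)\rangle$ is positive and satisfies
$$\mathrm{Hess}^*v+c\,v\langle\,,\rangle^*=0,\qquad \|\mathrm{grad}^*v\|^2+cv^2=\langle z,z\rangle. \tag{3.3}$$
Define Lorentz transformations $T(u)$ by
$$T(0)=\mathrm{Id},\qquad T'e_0=-Tz,\qquad T'\xi=\langle\xi,z\rangle\,Te_0\quad(\xi\perp e_0).$$
Then $F(x,u)=T(u)F_0(x)$ is the Moebius lift of an immersion $f$ with flat normal bundle and constant Moebius curvature $c$. Geometrically, $f_0$ is carried along the orthogonal trajectories of the hyperspheres $e(u)=T(u)e_0$.

Indeed, $\partial_uF=ve$, so the induced metric is $\langle\,,\rangle^*+v^2du^2$. It has curvature $c$ exactly when the first equation in (3.3) holds. The form $\alpha^F$ is diagonal, with entries those of $\alpha^{F_0}$ and $(e')^\perp/v$. Hence $a_1,\dots,a_{n-1}$ are those of $f_0$, while
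$$v^2(a_n+c)=\langle z,z\rangle-\|\mathrm{grad}^*v\|^2 .$$
So the second equation in (3.3) says that $a_n=0$, and Lemma 2.1 applies.

## 4. Separated solutions of the eikonal equation

**Theorem 4.1.** *Let $\sum v_i^2du_i^2$, $n\ge8$, be a metric in irreducible coordinates that satisfies (2.1). Suppose that $\sum\phi_i(u_i)v_i^{-2}=1$, where $\phi_1,\dots,\phi_{n-1}$ vanish nowhere and $\phi_n$ vanishes nowhere or identically. Then, for distinct $i,j,k$ with $\phi_i\phi_j\phi_k\ne0$,*
$$\partial_k\Gamma_{ij}=0,\qquad \partial_j\Gamma_{ij}=-2\Gamma_{ij}\Gamma_{ji}. \tag{4.1}$$

Given (2.1), equations (4.1) for all indices are Levi-Civita's conditions for complete separability. For the separable coordinates of space forms, see [BKM].

It suffices to prove (4.1) on some open subset of each open set. We reparametrize so that $\phi_i\in\{0,\pm1\}$. Then $\partial_ka_m=-2\Gamma_{km}a_m$ for all $k$ and $m$.

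### 4.1. A finite scheme

For distinct $l,m\in[n]$ put
$$Z_{lm}=\partial_m\Gamma_{lm}-\Gamma_{lm}\Gamma_{ml},\qquad \hat\Gamma_{lm}=\Gamma_{lm}+\varepsilon Z_{lm},\qquad \varepsilon^2=0 .$$
Applying $\partial_m$ to (2.1) gives
$$\partial_kZ_{im}=(\Gamma_{ki}-\Gamma_{km})Z_{im}+(\Gamma_{ik}-\Gamma_{im})Z_{km}. \tag{4.2}$$
Equivalently, (2.1) holds with $\hat\Gamma_{im},\hat\Gamma_{km}$ in place of $\Gamma_{im},\Gamma_{km}$. By (4.2) and irreducibility, for each $m$ we may assume that the $Z_{lm}$ are all nowhere zero or all identically zero.

In $(\mathbb P^1_{\mathbb C})^n$, with coordinates $\gamma_l=t_l/s_l$, we define subschemes $\mathcal Z_m$ depending on $u$.

* $\mathcal Z_0$ is the origin.
* If $a_m\ne0$ and the $Z_{lm}$ are nonzero, we call $m$ *full*. Then $\mathcal Z_m$ is the scheme of length two given by $\gamma_l=\hat\Gamma_{lm}$ for $l\ne m$ and $(s_m:t_m)=(-3\varepsilon:1)$.
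* If $a_m\ne0$ and the $Z_{lm}$ vanish, $\mathcal Z_m$ is the point $(\Gamma_{1m},\dots,\Gamma_{nm})$.
* If $a_m=0$, then $\mathcal Z_m$ is empty.

Let $p_m$ be the support of $\mathcal Z_m$. Let $\mathcal Z=\bigcup\mathcal Z_m$, and let $d\le2n+1$ be its length.

Each $\gamma_l$ embeds $\mathcal Z$ in $\mathbb P^1$. This follows from irreducibility, once we know that $\Gamma_{mm}\ne\Gamma_{ml}$ for $l\ne m$ in the third case. That holds on a dense set, because then
$$\partial_j(\Gamma_{mm}-\Gamma_{ml})=(\Gamma_{jm}-\Gamma_{jl})(\Gamma_{mj}-\Gamma_{ml})\ne0\qquad(j\ne l,m).$$

Let $\mathcal A$ be the coordinate algebra of $\mathcal Z$. Replace each $\gamma_l$ by a fractional linear transform $\theta_l$ that is finite on $\mathcal Z$, so that each $\theta_l$ generates $\mathcal A$. For $J\subset[n]$, let $V_J\subset\mathcal A$ be the span of the square-free monomials in the $\theta_l$, $l\in J$, and put $h(J)=\dim V_J$.

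**Lemma 4.2.** *There is a linear form $\mu$ on $\mathcal A$ that vanishes on $V_{[n]}$ but on no nonzero ideal.*

*Proof.* For $m\in I$ and $J\subset[n]$ put
$$E^m_J=a_m\Big(\prod_{l\in J}\Gamma_{lm}-\tfrac13\sum_{j\in J\setminus m}Z_{jm}\prod_{l\in J\setminus\{j,m\}}\Gamma_{lm}\Big),$$
where the sum is omitted unless $m\in J$. If $m$ is full, $E_J^m$ is the coefficient of $\varepsilon$ in
$$-\tfrac13a_m(1-3\Gamma_{mm}\varepsilon)\prod_{l\in J}t_l\prod_{l\notin J}s_l\Big|_{\mathcal Z_m}. \tag{4.3}$$
Otherwise it is $a_m$ times the value of $\prod_{l\in J}\gamma_l$ at $p_m$, or zero if $a_m=0$.

For $k\notin J$ one has
$$\partial_kE^m_J-\sum_{i\in J}\big(\Gamma_{ki}E^m_J+\Gamma_{ik}E^m_{(J\cup k)\setminus i}\big)=-(|J|+2)E^m_{J\cup k}.$$
If $m\notin J\cup k$, this follows from (2.1). If $m=k$, it follows from $\partial_k\Gamma_{ik}=Z_{ik}+\Gamma_{ik}\Gamma_{ki}$. If $m\in J$, differentiate (4.3), using (4.2) and $\partial_k\Gamma_{mm}=Z_{km}+\Gamma_{km}\Gamma_{mk}$.

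Since $\sum_mE^m_\emptyset=0$, induction gives $\sum_mE^m_J=0$ for all $J$. The sum of the functionals just described is therefore the required $\mu$. It is nonzero on each minimal ideal because the corresponding $a_m$ is nonzero. ∎

In particular,
$$h(J)+h(J')\le d\qquad\text{if }J\cap J'=\emptyset. \tag{4.4}$$

**Lemma 4.3.**

(a) *If $0\ne\varphi\in V_J$, then $\dim\varphi\mathcal A\ge n-|J|+2$.*

(b) *If $l\notin J$, then $h(J\cup l)>h(J)$. Suppose that $h(J\cup l)=h(J)+1$ and $2h(J)-2<d$. Then each $\theta_j$, $j\in J$, is a rational function of $\theta_l$, and the degrees of these functions add up to at most $h(J)-1$.*

*Proof.* A nonzero subspace of $\ker\mu$ is not invariant under any $\theta_l$. So, starting from $\varphi$, each multiplication by $V_l$ with $l\notin J$ raises the dimension. The final space lies in $\ker\mu$, hence is a proper subspace of $\varphi\mathcal A$. This proves (a) and the first claim in (b).

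Let $W_r=\{w: w,\theta_lw,\dots,\theta_l^rw\in V_J\}$. These spaces decrease to zero, and $\theta_l$ injects $W_r/W_{r+1}$ into $W_{r-1}/W_r$. If $h(J\cup l)=h(J)+1$, then $\dim W_0/W_1=1$. Hence $V_J=w\,\mathbb C_r[\theta_l]$, where $r=h(J)-1$ and $\mathbb C_r$ denotes polynomials of degree at most $r$.

As $1\in V_J$, the monomials have the form $\theta_K=P_K(\theta_l)/P_\emptyset(\theta_l)$ with $\deg P_K\le r$. The relations $P_{K\cup j}P_\emptyset=P_KP_j$ have degree at most $2r<d$, so they are polynomial identities. Thus all square-free products of the functions $P_j/P_\emptyset$ lie in $\mathbb C_r/P_\emptyset$. This bounds the sum of their degrees by $r$. ∎

Let $i,j,k$ be distinct, with $a_k\ne0$. Let $G(\gamma_i,\gamma_j)$ be a polynomial depending smoothly on $u$, regarded as a form on $\mathbb P^1\times\mathbb P^1$, with partial derivatives $G_i,G_j$. The vector field
$$D_k=\partial_k+\Phi_{ik}\,\partial_{\gamma_i}+\Phi_{jk}\,\partial_{\gamma_j}$$
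satisfies $D_kG=G'-\gamma_k\Delta_kG$, where
$$G'=\partial_kG+\Gamma_{ki}\gamma_iG_i+\Gamma_{kj}\gamma_jG_j,\qquad \Delta_kG=(\gamma_i-\Gamma_{ik})G_i+(\gamma_j-\Gamma_{jk})G_j .$$
Both are forms of the same bidegree as $G$. At a finite point of the curve $G=0$, the form $\Delta_kG$ vanishes when the tangent line passes through $p_k$.

**Lemma 4.4.** *If $G$ vanishes at $p_m$, or on $\mathcal Z_m$, for some $m\ne k$ and all $u$, then so does $D_kG$. If $G(p_k)\equiv0$, then $G'(p_k)=-(Z_{ik}G_i+Z_{jk}G_j)(p_k)$. Consequently, if $G$ vanishes on $\mathcal Z$, then $G'(p_k)=0$ and $s_kG'-t_k\Delta_kG$ vanishes on $\mathcal Z$.*

*Proof.* By (2.1) and (4.2), the scheme $\mathcal Z_m$ moves along $D_k$ when $m\ne k$. For a full $m=i$, one checks in addition that $D_k(1/\gamma_i)=0$ on $\mathcal Z_i$. For a nonfull $m=i$, one uses $\partial_k\Gamma_{ii}=\Gamma_{ki}\Gamma_{ik}$. The formula for $G'(p_k)$ follows by differentiating $G(p_k)=0$. If $G$ vanishes on $\mathcal Z_k$, then so do $\Delta_kG$ and $s_kG'$. ∎

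### 4.2. Proof of Theorem 4.1

Call two indices *linked* if a nonzero bilinear form in their coordinates vanishes on $\mathcal Z$. We call an irreducible curve of bidegree $(1,1)$ a *conic*.

**Step 1. If a full index is linked to another index, then (4.1) holds.**

Suppose that $\mathcal Z$ projects into a conic $G(\gamma_1,\gamma_2)=0$ and that the first index is full. The conic is not an affine line, since $\gamma_1(p_1)=\infty$ while $\gamma_2(p_1)$ is finite.

Take a third index $k$ with $a_k\ne0$. On the conic, $\Delta_kG$ is a nonzero binary quadric with a double zero at $p_k$, and $G'(p_k)=0$. Cancel one factor in Lemma 4.4. We get an element of $V_{\{1,k\}}$ that is annihilated by a linear polynomial in $\theta_1$, so it is zero by Lemma 4.3(a). Thus $k$ is linked to $1$ and $\gamma_k(p_k)=\infty$, so $k$ is full. Repeating the argument with the pair $\{1,k\}$, we find that all indices with $a_i\ne0$ are full and linked to one another.

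A bilinear form in $\gamma_i,\gamma_j$ that vanishes at $p_0,p_i,p_j$ is a multiple of $\Phi_{ij}$. Hence $\Phi_{ij}$ vanishes on $\mathcal Z$. At $p_k$ this gives $\partial_j\Gamma_{ik}=0$, and on $\mathcal Z_j$ it gives $Z_{ij}=-3\Gamma_{ij}\Gamma_{ji}$. These are the equations (4.1).

From now on we assume that no full index is linked, and we derive a contradiction.

**Step 2. We have $d\ge2n$, at most one index is not full, no two indices are linked, and**
$$h(J)\ge2|J|\qquad\text{for }|J|\le\lceil n/2\rceil. \tag{4.5}$$

Give weight $2$ to full indices and weight $1$ to the others. The total weight $w([n])$ is $d-1$ if $a_n\ne0$, and $d$ if $a_n=0$. Let $\delta(J)=1$ if $J$ contains a nonfull index, and $\delta(J)=0$ otherwise. We claim that
$$h(J)\ge w(J)+\delta(J)\qquad\text{whenever }w(J)\le d/2+1 .$$

Build $J$ one index at a time, starting with a nonfull one if there is any. The inequality could first fail only when a full index $l$ is added to a set $J_0$ with $h(J_0)=w(J_0)+\delta(J_0)\le2|J_0|$ and $h$ increases by one. But then Lemma 4.3(b) links $l$ to an index of $J_0$. This proves the claim.

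Now split $[n]$ into two sets whose weights differ by at most two. If there are two nonfull indices, put one in each set. Then (4.4) shows that there is at most one nonfull index and that $a_n\ne0$. The assertions follow.

**Step 3. No $\theta_j$ is a rational function of degree two of another $\theta_l$.**

Suppose that $\gamma_2$ is such a function of $t=\gamma_1$, and let $G=0$ be its graph. For $k\ge3$, the forms $G'$ and $\Delta_kG$ restrict to binary quartics vanishing at $p_k$. The second is nonzero, since the graph is not a line. Cancel their greatest common divisor in Lemma 4.4. As $V_{\{1,2\}}=w\,\mathbb C_3[\theta_1]$, Lemma 4.3(a) shows that $\gamma_k$ is a rational function of $t$ of degree $d_k\le3$. By Step 2, $d_k\ge2$.

For coprime $P,Q$ with maximum degree $e\le r+1$, one has $P\,\mathbb C_r+Q\,\mathbb C_r=\mathbb C_{r+e}$. Therefore $h([n])=\min\{d,\,1+\sum d_k\}$, where $d_1=1$ and $d_2=2$. Since $h([n])<d$, we get $d=2n+1$ and $d_k=2$ for all $k\ge2$.

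Identify points with their $t$-coordinates. For $i\ge2$,
$$\gamma_i=\mathrm{const}+\frac{r_i}{t-p_i}+\frac{r_i'}{t-q_i},\qquad r_ir_i'\ne0,$$
where $q_i$ is finite and differs from all the $p_m$. Apply Lemma 4.4 to the graph $G=0$ of $\gamma_i$, with another index $k\ge2$. The sextic $s_kG'-t_k\Delta_kG$ vanishes on $\mathcal Z$, hence identically. So the quartic
$$\Delta_kG=-(t-p_k)^2\Big(\frac{r_i(t-q_i)^2}{p_k-p_i}+\frac{r_i'(t-p_i)^2}{p_k-q_i}\Big)$$
vanishes at $q_k$. With $g_k=(t-p_k)(t-q_k)^2$, this says that
$$r_i\,g_k(q_i)+r_i'\,g_k(p_i)=0,$$
which also holds for $i=k$.

It follows that the $q_k$ are distinct. The conditions for $i=2,3$ are then independent on cubics, so all the $g_k$ lie in one pencil. This pencil defines a map $\mathbb P^1\to\mathbb P^1$ of degree three with $n-1>4$ ramification points, which is impossible.

**Step 4. The scheme $\mathcal Z$ lies on a curve of arithmetic genus one.**

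Suppose that $h(J)>2|J|$ and $|J|<\lceil n/2\rceil$. We claim that $h(J\cup l)>2|J|+2$. This is clear unless $h$ increases by exactly one. In that case either $h(J)\ge n+1$, or Lemma 4.3(b) and Step 3 give $h(J)>3|J|$, and the claim follows.

Call a triple *bad* if $h\ge7$. By the claim and (4.4), no two bad triples are disjoint, and there are none if $d=2n$. So there is a set $J_0$ of at least five indices that contains no bad triple.

For a triple that is not bad, choose two independent trilinear forms vanishing on $\mathcal Z$. They are coprime. Otherwise their common factor would involve at most two variables and generate a nonzero ideal of dimension at most two, against Lemma 4.3(a). So they cut out a curve $\mathcal C\supset\mathcal Z$ of multidegree $(2,2,2)$.

Call a component of $\mathcal C$ *main* if no coordinate is constant on it. Every other component contains at most one point of $\mathcal Z$, so there is a main component. Suppose that it is the only one, is reduced, and has degree one in two coordinates. Then a bilinear form vanishes on $\mathcal Z$ outside three points, which contradicts Lemma 4.3(a). Hence either all components are main, or $\mathcal C$ is the union of a curve of multidegree $(1,2,2)$, up to order, and a line.

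In either case some pair of indices in $J_0$, say $\{1,2\}$, projects $\mathcal Z$ into a curve $E$ of bidegree $(2,2)$ that is irreducible or consists of two conics.

*The two conics cannot coincide.* Suppose that $G^2=0$ in $\mathcal A$, with $G$ bilinear. By Lemma 4.3(a), $G\mathcal A$ has dimension $n$. So all indices are full, and $G$ is nonzero on each $\mathcal Z_m$, $m\ge1$. Since $\dim GV_{\{3,\dots,n\}}\le n-1$ and each factor raises the dimension, the $\gamma_k$ with $k\ge3$ are fractional linear transforms of one another on $\{p_1,\dots,p_n\}$.

By Lemma 4.4, $\gamma_k=G'/\Delta_kG$ at these points, and $G'(p_k)\ne0$. This is a function of degree two on the conic, ramified at $p_k$. Since $n>4$, these functions are fractional linear transforms of one another on the whole conic. A map of degree two would then have $n-2$ ramification points, which is impossible.

So $E$ is reduced. If it is reducible, each conic meets $\mathcal Z$ in length at least $n$, by Lemma 4.3(a) applied to the equation of the other one.

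Call $k$ *admissible* if $\gamma_k$ extends to a morphism $E\to\mathbb P^1$ of degree two, nonconstant on each component. Any two admissible coordinates embed $E$ as a curve of bidegree $(2,2)$. Indeed, they are not linked, so their products span the sections of a very ample line bundle of degree four.

Let $i,j$ be admissible, and suppose that $\{i,j,k\}$ is not bad. By Bézout's theorem, the corresponding curve $\mathcal C$ projects onto $E$. If it contains no line in the $\gamma_k$-direction, the projection is an isomorphism and $k$ is admissible. Otherwise $E$ is irreducible and singular, and $\gamma_k$ has degree one away from the singular point. By Lemma 4.3(a), at most one index is of this exceptional kind.

Hence $J_0$ contains four admissible indices. As no two bad triples are disjoint, at most one index in $[n]$ is neither admissible nor exceptional, and there is none if $d=2n$.

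Call $k$ *regular* if it is admissible and full and $p_k$ is a smooth point of $E$. There are at least $n-1\ge7$ regular indices if $E$ is smooth, and at least $n-3\ge5$ otherwise. For regular $k$, the polar divisor of $\gamma_k$ is $p_k+q_k$, where $q_k$ is a smooth point outside $\mathcal Z$. From now on, $i,j,k,l$ denote regular indices.

Let $G(\gamma_i,\gamma_j)=0$ be the equation of $E$. The section $s_kG'-t_k\Delta_kG$ has degree $10$ on $E$, or degree $5$ on each conic, and it vanishes on $\mathcal Z$. Therefore
$$G'=\gamma_k\,\Delta_kG\quad\text{on }E. \tag{4.6}$$
So $D_k$ is tangent to the family of curves $E$, and the form $\Delta_kG$ vanishes at $q_k$.

**Step 5. The points $q_k$ are distinct.**

Suppose that $q_i=q_k\ne q_j$. At $q_k$, the function $1/\gamma_i$ is a local coordinate, so the vanishing of $\Delta_kG$ gives $\gamma_j(q_k)=\Gamma_{jk}$. By symmetry $\gamma_j(q_k)=\Gamma_{ji}$, contrary to irreducibility. Thus, if two of the $q_k$ coincide, they all equal one point $q$.

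In that case $E$ is irreducible. Otherwise the conic through $q$ would meet $\mathcal Z$ in length at most $d-2(n-3)\le7$.

By (4.5), every function in $H^0(E,4q)$ is a multi-affine polynomial in four regular coordinates. So the relation in Lemma 4.2 gives
$$\sum_{m\in I}a_m\varphi(p_m)=0 \tag{4.7}$$
for all $\varphi\in H^0(E,\nu q)$ with $\nu=4$.

Assume this for some $\nu\ge4$. By Riemann–Roch, we can choose $\varphi$ with a pole of order exactly $\nu$ and a double zero at $p_k$. Applying $\partial_k$ to (4.7) shows that $D_k\varphi-2\gamma_k\varphi$ also satisfies (4.7). This function is regular outside $q$. With $z=1/\gamma_i$ and $r=(z\gamma_k)(q)\ne0$, we have $D_kz=r$ at $q$. If $\varphi\sim z^{-\nu}$, then
$$D_k\varphi-2\gamma_k\varphi\sim-(\nu+2)\,r\,z^{-\nu-1}.$$
By induction, (4.7) holds for all regular functions on the affine curve $E\setminus\{q\}$. These separate the $p_m$, which contradicts $a_0\ne0$.

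**Step 6. The final contradiction.**

By (4.6), for each pair $\gamma_i,\gamma_j$ with $i,j\ne k$, the tangent line of $E$ at $q_k$ passes through $p_k$. So there is a tangent vector $\tau_k\ne0$ at $q_k$ such that the functional
$$\Lambda_k(\varphi)=\varphi(q_k)-\varphi(p_k)-d\varphi(\tau_k)$$
annihilates every $\gamma_i$ with $i\ne k$.

Let $\omega$ generate the dualizing sheaf of $E$. Since $\Lambda_k(1)=0$, there is a function $\lambda_k$ on $E$ with polar divisor $p_k+2q_k$ such that $\Lambda_k(\varphi)$ is the sum of the residues of $\varphi\lambda_k\omega$ at $p_k$ and $q_k$. The residue theorem for $\gamma_i\omega$ and $\lambda_k\gamma_i\omega$ gives
$$\lambda_k(p_i)=\lambda_k(q_i).$$
This also holds for $i=k$.

Suppose that $E$ is irreducible. The map $(\lambda_k,\lambda_l)$ identifies at least five disjoint pairs of points. So it cannot be birational onto a curve of bidegree $(3,3)$, whose arithmetic genus is four. Hence $\lambda_l$ is a fractional linear transform of $\lambda_k$, and $\lambda_k$ is ramified at every $q_l$. But a map of degree three has at most six ramification points if $E$ is smooth, and at most four if $E$ is rational. This contradicts the count in Step 4.

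Suppose that $E=C_1\cup C_2$. Then $p_i$ and $q_i$ lie on different conics, and we may assume that $p_k\in C_1$ for three indices $k$. For these, $\lambda_k$ has degree one on $C_1$ and degree two on $C_2$. Any two of them are related on $C_1$ by a fractional linear map. The same relation holds at five points of $C_2$, by the identifications, and hence on all of $C_2$. A map of degree two then has three ramification points. This contradiction completes the proof. ∎

## 5. An obstruction in finite codimension

**Theorem 5.1.** *Let $\mathbb E$ be a finite-dimensional real vector space with a symmetric bilinear form. Let $\zeta_1,\dots,\zeta_N$, $N\ge2$, be smooth $\mathbb E$-valued functions on an open subset of $\{x\in\mathbb R^N: x_i\ne x_j\text{ for }i\ne j\}$. Suppose that $\langle\zeta_1,\zeta_1\rangle\ne0$ and*
$$\partial_j\zeta_i=\frac{\zeta_i-\zeta_j}{2(x_i-x_j)},\qquad \langle\zeta_i,\zeta_j\rangle=0\qquad(i\ne j). \tag{5.1}$$
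*Then $\mathbb E$ contains a totally isotropic subspace of dimension $N-2$.*

*Proof.* Put $\Pi=\prod(t-x_i)$ and $e_{i,r}=(t-x_i)^{-r}$. Let $\mathcal F_i$ be the span of the $e_{i,r}$, $r\ge1$, and let $\mathcal F=\bigoplus\mathcal F_i$. The operators $\nabla_i=\partial_i+\frac1{2(t-x_i)}$ commute. By (5.1), there is a linear map $f\mapsto[f]\in\mathbb E$ with $[e_{i,1}]=\zeta_i$ and $[\nabla_if]=\partial_i[f]$. The form $B(f,g)=\langle[f],[g]\rangle$ is parallel for the $\nabla_i$.

**Step 1. The form $B$ is a sum of residues.**

Write $\partial=\partial/\partial t$. This operator is invertible on formal Laurent series in half-odd powers of $t-x_i$. For a smooth function $w(t)$, expanded at $x_i$, the form
$$B_{i,r,w}(f,g)=\operatorname{Res}_{x_i}\ w\,\partial^{-r}(f\Pi^{-1/2})\,\partial^{-r}(g\Pi^{-1/2})$$
is symmetric and parallel. On pairs $(e_{j,a},e_{l,b})$ with $a+b\le2r$, it vanishes unless $j=l=i$ and $a+b=2r$. Its value on $(e_{i,r},e_{i,r})$ is a nonzero constant times $w(x_i)/\Pi'(x_i)$.

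Consider a parallel symmetric form that vanishes on $(e_{i,1},e_{j,1})$ for $i\ne j$, and on all pairs with $a+b<\nu$. Differentiating shows two things:

* it vanishes on $(e_{i,a},e_{j,b})$ when $a+b=\nu$ and $i\ne j$;
* its values on $(e_{i,a},e_{i,\nu-a})$ are fixed multiples of one another, with alternating signs.

If $\nu$ is odd, these values vanish by symmetry. If $\nu=2r$, the value $\beta$ on $(e_{i,r},e_{i,r})$ satisfies $\partial_j\beta=\beta/(x_i-x_j)$ for $j\ne i$. So $\beta\,\Pi'(x_i)$ depends only on $x_i$, and $\beta$ can be removed by subtracting a form $B_{i,r,w}$. By induction on $\nu$,
$$B(f,g)=\sum_i\operatorname{Res}_{x_i}g\,T_if,\qquad T_i=\Pi^{-1/2}L_i\,\Pi^{-1/2}. \tag{5.2}$$
Here $L_i=\sum_{r\ge1}(-1)^r\partial^{-r}w_{i,r}(t)\,\partial^{-r}$ is a formally self-adjoint pseudodifferential operator independent of $x$. The hypothesis on $\zeta_1$ gives $w_{1,1}\ne0$. If $f$ is regular at $x_i$, then so is $T_if$.

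**Step 2. The operator $L=L_1$ is a quotient of differential operators with rational coefficients.**

We first show that $[\mathcal F_2]=[\mathcal F]$. Since $\dim\mathbb E<\infty$, there are nonzero $f\in\mathcal F_2$ with $[f]=0$. Fix $j\ne2$ and choose such an $f$ with the least order of vanishing at $t=x_j$. If this order were positive, $\nabla_jf$ would be another such element, of smaller order. Thus $f(x_j)\ne0$, and $[\nabla_jf]=0$ gives $\zeta_j\in[\mathcal F_2]$. So $[\mathcal F_2]$ is stable under all the $\partial_j$, and the claim follows.

Now fix $x_2,\dots,x_N$ and let $y=x_1$ vary. By (5.2), the matrix of $B$ on $\mathcal F_2$ is rational in $y$, and it has finite rank. So there is a nonzero $f\in\mathcal F_2[y]$ orthogonal to $\mathcal F_2$, and hence to $\mathcal F$.

Let $\varphi$ be the principal part of $T_2f$ at $x_2$. After clearing denominators, we may assume that $\varphi\in\mathcal F_2[y]$. For $g\in\mathcal F_1$, the residue theorem turns $B(f,g)=0$ into $\operatorname{Res}_y\,g\,(T_1f-\varphi)=0$. So $T_1f=\varphi$ as power series at $t=y$.

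Write $\Pi=(t-y)\Pi_1$ and $\tilde L=\Pi_1^{-1/2}L\,\Pi_1^{-1/2}$. Then
$$\tilde L\big(f\,(t-y)^{-1/2}\big)=\varphi\,(t-y)^{1/2}.$$
Expand $f$ and $\varphi$ as polynomials in $t-y$ with coefficients in $K=\mathbb R(t)$. The identity becomes $(\tilde LP-Q)(t-y)^{-1/2}=0$ for all $y$ in an interval. Here $P\ne0$ and $Q$ are polynomials in $\partial^{-1}$ over $K$. Looking at leading coefficients gives $\tilde LP=Q$.

Hence $L$ has rational coefficients, and $LD$ is a differential operator for some nonzero $D\in K[\partial]$.

**Step 3. A symplectic connection.**

On $K[\partial]$, let $\omega(P,Q)$ be the coefficient of $\partial^{-1}$ in $PLQ^*$. This form is $K$-bilinear and skew, and
$$\omega(P,Q)'=\omega(\partial P,Q)+\omega(P,\partial Q).$$
Its radical contains $K[\partial]D^*$. The quotient $\mathcal M$ by the radical is therefore a symplectic $K$-space of finite dimension $k\ge2$. It carries the connection $\partial$, and the class $e$ of $1$ is a cyclic vector.

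Since $L$ is independent of $x$, we can fix $x$ so that, at each $x_i$, the connection and $\omega^{\pm1}$ are regular in the frame $e,\dots,\partial^{k-1}e$. Put
$$\nabla=\partial-\frac{\Pi'}{2\Pi},\qquad \Omega=\frac{\omega}{\Pi}.$$
Then $\Omega$ is horizontal for $\nabla$, and $\nabla$ is invertible on formal Laurent sections at $x_1$. The expansion $\partial^{-1}(\varphi e)=\sum_j(-1)^j(\partial^{-j-1}\varphi)\,\partial^je$ shows that $\omega(e,\partial^{-1}(\varphi e))=L\varphi$. Thus $T_1f=\Omega(e,\nabla^{-1}(fe))$, and
$$B(f,g)=\operatorname{Res}_{x_1}\Omega\big(ge,\nabla^{-1}(fe)\big)\,dt\qquad(f,g\in\mathcal F_1). \tag{5.3}$$

Let $\mathcal E$ be the vector bundle on $\mathbb P^1$ defined by the lattices $\mathcal M_s^{\ge0}$ of $\nabla$ at all points $s$. By (L1) and (L2), $\Omega$ identifies $\mathcal E^*$ with a lattice containing $\mathcal E$. At each $x_i$ the exponents are half-odd, so $\mathcal E^*/\mathcal E$ has length $k$ there. Hence $-2\deg\mathcal E\ge kN$.

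Say that $a\in\mathcal M$ is *of the first kind* if $a\,dt$ is a global section of $\mathcal E^*\otimes K_{\mathbb P^1}$. By Riemann–Roch, these elements form a real vector space of dimension
$$h^0(\mathcal E)-\deg\mathcal E-k\ \ge\ h^0(\mathcal E)+\tfrac k2(N-2).$$
If such an element equals $\nabla c$ with $c\in\mathcal M$, then $c\in H^0(\mathcal E)$ by (L3). So there is a real space $H$ of elements of the first kind with
$$\dim H=N-2,\qquad H\cap\nabla\mathcal M=0 .$$

**Step 4. The isotropic subspace.**

Let $a\in H$. We look for $c\in\mathcal M$ and $f\in K$ with
$$fe=a-\nabla c. \tag{5.4}$$
In the frame $e,\dots,\nabla^{k-1}e$, the last component $\varphi$ of $c$ can be prescribed freely. Equation (5.4) then determines the other components and $f$ as differential expressions in $\varphi$.

Choose a finite set $S\subset\mathbb P^1\setminus\{x_1\}$, invariant under conjugation and containing $\infty$, such that this frame, $\nabla$ and $\Omega^{\pm1}$ are regular outside $S\cup\{x_1\}$. By (L3), at each $s\in S$ equation (5.4) has a formal solution with $f=0$ and $c\in\mathcal M_s^{>0}$. Take a real rational $\varphi$, with poles in $S\cup\{x_1\}$, that agrees with these solutions to high order.

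Then $f$ vanishes to high order on $S$, and so $f\in\mathcal F_1$. Away from $x_1$, the element $c$ is a section of $\mathcal E$, and $fe\,dt$ is a section of $\mathcal E^*\otimes K_{\mathbb P^1}$. We make these choices linearly in $a$.

Let $(\tilde a,\tilde c,\tilde f)$ be a second such triple, and put $c_1=\nabla^{-1}a\in\mathcal M^{>0}_{x_1}$. The form $\Omega(\tilde a,c_1)\,dt$ is regular at $x_1$. So (5.3) and an integration by parts give
$$B(f,\tilde f)=\operatorname{Res}_{x_1}\Omega(\tilde a-\nabla\tilde c,\ c_1-c)\,dt=\operatorname{Res}_{x_1}\big(\Omega(\tilde c,a)-\Omega(\tilde fe,c)\big)\,dt .$$
The last form is rational and has no pole other than $x_1$. Hence $B(f,\tilde f)=0$.

Finally, suppose that $[f]=0$. By (5.3), the series $\Omega(e,\nabla^{-1}(fe))$ equals its principal part, so it is rational. Differentiating shows that every $\Omega(\nabla^je,\nabla^{-1}(fe))$ is rational, so $\nabla^{-1}(fe)\in\mathcal M$. Then $a\in\nabla\mathcal M$, and therefore $a=0$.

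The vectors $[f]$ thus form a totally isotropic subspace of dimension $N-2$. ∎

## 6. The main result

We return to the setting of Section 2.2. Call $S\subset I$ a *block* if, for each $k\in[n]\setminus S$, the function $\Gamma_{kl}$ does not depend on the choice of $l\in S$. If $i,j$ are distinct nonzero elements of a block $S$, then (2.1) gives
$$\partial_i\Gamma_{kj}=\Gamma_{ik}\Gamma_{kj}\qquad(k\in[n]\setminus S). \tag{6.1}$$

**Lemma 6.1.** *Suppose that $\Gamma_{ki}\equiv\Gamma_{kj}$ for some $k\in[n]$ and distinct $i,j\in I\setminus\{k\}$. Then, on an open subset, there is a partition $[n]=A\cup B$ into nonempty sets such that $A$ and $B\cup\{0\}$ are blocks.*

*Proof.* If $f$ has a multiple principal normal, let $S$ be its set of indices. This is a block by (2.2). Otherwise, let $S=\{l\in I\setminus\{k\}:\Gamma_{kl}=\Gamma_{ki}\}$. This is also a block, since for $i,j\in S$ and $l\in[n]\setminus(S\cup k)$,
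$$0=\partial_l(\Gamma_{ki}-\Gamma_{kj})=(\Gamma_{kl}-\Gamma_{ki})(\Gamma_{li}-\Gamma_{lj}).$$
In both cases $|S|\ge2$ and $[n]\not\subset S$.

By *leaves* we mean the submanifolds along which only the $u_i$ with $i\in S$ vary. Fix $i_0\in S$, taking $i_0=0$ if $0\in S$, and put $w_l=v_l/v_{i_0}$. With $\phi_0=-1$, equation (2.3) shows that
$$\sum_{l\in I\setminus S}\phi_l\,w_l^{-2}\quad\text{does not depend on }u_j\text{ for }j\in[n]\setminus S. \tag{6.2}$$

Realize the Moebius metric by a map $X$ into a hyperplane section $\langle X,\mathbf w\rangle=1$ of $\mathbb V^{n+1}$. Put $\tilde X=X/v_{i_0}$, and for $l\in[n]\setminus S$ put
$$s_l=(\partial_lX-\Gamma_{li_0}X)/v_l .$$
By (6.1), or trivially if $i_0=0$, the orthonormal vectors $s_l$ are constant along the leaves. Moreover,
$$\partial_l\tilde X=w_ls_l,\qquad w_l=-\langle\tilde X,\partial_ls_l\rangle,\qquad w_0=\langle\tilde X,\mathbf w\rangle .$$
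So, for $j,l\notin S$ and $j\ne0$, the functions $w_l$ and $\partial_jw_l$ are linear forms in $\tilde X$ along each leaf. If $j\ne l$, then $\partial_jw_l=h_{jl}w_j$, with $h_{jl}$ constant along the leaves.

If the leaves have dimension at least two, each spans an irreducible quadric cone. On its complexification, nonproportional real linear forms have no common zero component. In the remaining case $S=\{0,i\}$, the leaves are geodesics. The functions above then solve $w''+cw=0$, so they are linear forms in two variables, and the same conclusion holds.

Partition $I\setminus S$ into classes according to proportionality of the $w_l$ along the leaves. Let $l,l'$ belong to a class $C$, and let $j\in[n]\setminus(S\cup C)$. The function $\partial_j\log(w_l/w_{l'})$ is constant along the leaves, and it is also a constant multiple of $w_j/w_l$. Hence it vanishes. It follows that each class is a block.

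Now apply $\partial_j$ to (6.2). The class $C$ contributes
$$-2h_{jl}\,\frac{w_j}{w_l}\sum_{l'\in C}\phi_{l'}w_{l'}^{-2}.$$
No other class can cancel its pole along $w_l=0$. Therefore
$$\partial_jw_l=0\quad\text{for }l\in C,\ j\in[n]\setminus(S\cup C),\qquad\text{unless }\sum_{l\in C}a_l=0. \tag{6.3}$$

At most one class has zero sum. If $f$ has a multiple principal normal, then by (2.4) only the class of $0$ can have zero sum. If it has none, at most one $a_l$ vanishes, so at most one class in $[n]$ has zero sum. The class of $0$ then has nonzero sum, by (2.4) applied to its complement, which contains $S$.

Choose a class $C\ne\{0\}$, taking the one with zero sum if it exists. By (6.3), $I\setminus C$ is a block. Let $A$ be whichever of $C$ and $I\setminus C$ does not contain $0$. ∎

**Theorem 6.2.** *Let $f\colon M^n\to\mathbb R^m$, $n\ge8$, be an umbilic-free immersion with flat normal bundle and constant Moebius curvature $c$. Then each point of an open dense subset of $M^n$ has a neighborhood on which $f$ agrees, up to a Moebius transformation, with an immersion of Example 3.1 or Example 3.2. Conversely, all these immersions have flat normal bundle and constant Moebius curvature $c$.*

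*Proof.* The converse was shown in Section 3. For the direct statement, it suffices to find such a neighborhood inside each open set. Take principal coordinates as in Section 2.2.

*The coordinates are not irreducible on any open set.* Suppose that they are. By (2.2), all principal normals are then simple. So at most one $a_i$ vanishes, and we may assume that the others are $a_1,\dots,a_{n-1}$. Theorem 4.1 applies.

Fix $u_5,\dots,u_n$ and put $x_i=1/\Gamma_{5i}$ for $1\le i\le4$. By (4.1), $x_i$ depends only on $u_i$, and $x_i'=2x_i\Gamma_{i5}\ne0$. The equation $\Phi_{i5}(\Gamma_{ij},\Gamma_{5j})=\partial_5\Gamma_{ij}=0$ becomes
$$\Gamma_{ij}=\frac{x_i'}{2(x_i-x_j)}.$$
Trivialize the flat normal bundle of $F$. In the coordinates $x_1,\dots,x_4$, equation (2.2) and Lemma 2.1 give (5.1). By Theorem 5.1, the Lorentzian normal space of $F$ contains a totally isotropic plane, which is impossible.

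Hence Lemma 6.1 applies on some open set. For $i\in A$ and $l\in B$, we have $\Gamma_{il}=0$, and $\Gamma_{li}$ does not depend on the choice of $i$. Write $u_A$ and $u_B$ for the two groups of variables.

*First case: $|A|\ge2$, or $A=\{i\}$ with $a_i\ne0$.* Then $v_i=\sigma(u_B)\hat v_i(u_A)$ for $i\in A$. For $|A|\ge2$ this follows from (6.1). For $A=\{i\}$ it follows from (2.3), since $a_i=1-\sum_{l\in B}a_l$ does not depend on $u_i$.

The lift $F/\sigma$ induces a product metric, and $\partial_l\partial_i(F/\sigma)=0$ for $i\in A$, $l\in B$. So $F/\sigma=G_0(u_B)+G_1(u_A)$, and the spans $\mathcal V_0,\mathcal V_1$ of the images of $dG_0,dG_1$ are orthogonal.

If one of these spans is nondegenerate, decompose $\mathbb L^{m+2}$ into it and its orthogonal complement. The two components of $F/\sigma$ depend on $u_B$ and $u_A$ separately, and their squared norms are opposite constants. These constants are nonzero, because the component in the Euclidean summand is nonconstant. Thus $F/\sigma$ is a product immersion into $\mathbb Q_{\tilde c}\times\mathbb Q_{-\tilde c}\subset\mathbb V^{m+1}$, with $\tilde c\ne0$.

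If both spans are degenerate, they share a null vector $\mathbf n$. Then $\langle F/\sigma,\mathbf n\rangle$ is a nonzero constant, so $F/\sigma$ lies in a Euclidean section of the light cone. There it is a product immersion.

In either case, $f=\Theta\circ(g_0\times g_1)$ up to a Moebius transformation. The factors have flat normal bundle, and the Moebius metric is $\sigma^2(ds_0^2+ds_1^2)$. So $f$ is as in Example 3.1, with $\ell=1/\sigma$.

*Second case: $A=\{n\}$ and $a_n\equiv0$.* Since $\Gamma_{nl}=0$ for $l<n$, the unit vector $e=\partial_nF/v_n$ depends only on $u=u_n$. Let $T(u)$ send $e_0=e(0)$ to $e(u)$ and act on $e_0^\perp$ by parallel transport in the bundle $e^\perp$. Put $z=-T^{-1}e'$.

As $F\perp e$ and $\partial_nF$ is a multiple of $e$, we have $F=T(u)F_0$, with $F_0$ independent of $u$. The slice $u=0$ is totally geodesic in $M^n$, and $\sum_{l<n}a_l=1$. By Lemma 2.1, $F_0$ is the Moebius lift of an immersion with flat normal bundle and constant Moebius curvature $c$. Finally, $v_n=\langle F_0,z\rangle$, and the computation in Example 3.2 gives (3.3). ∎

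**Remarks.**

(i) As in [AT], the classification reduces the problem to submanifolds of lower dimension with a prescribed mean curvature length, or of the same class. We do not parametrize those factors. Theorem 6.2 applies again to $f_0$ in Example 3.2 whenever $n-1\ge8$.

(ii) The hypothesis $n\ge8$ is needed only for Theorem 4.1, and we do not claim that it is optimal. Theorem 6.2 holds for every $n\ge4$ on open sets where the principal coordinates are reducible, in particular where there is a multiple principal normal. Irreducible coordinates in dimensions $4\le n\le7$ are not treated here. This includes the case of $M^4\to\mathbb R^6$ with four principal normals left open in [AT].

## References

[A1] M. S. R. Antas, *Normally flat submanifolds with semi-parallel Moebius second fundamental form*, arXiv:2512.21217.

[A2] M. S. R. Antas, *On submanifolds with constant Möbius Ricci curvature*, arXiv:2611.07152.

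[AT] M. S. R. Antas and R. Tojeiro, *Submanifolds with constant Moebius curvature and flat normal bundle*, arXiv:2309.00466.

[BKM] A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, *Orthogonal separation of variables for spaces of constant curvature*, arXiv:2212.01605.

[DOV] M. Dajczer, C.-R. Onti and Th. Vlachos, *Conformally flat submanifolds with flat normal bundle*, arXiv:1810.06968.

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Springer, 2019.

[G] Z. Guo, T. Li, L. Lin, X. Ma and C. P. Wang, *Classification of hypersurfaces with constant Möbius curvature in $\mathbb S^{m+1}$*, Math. Z. 271 (2012).

[GLR] J. Gibbons, P. Lorenzoni and A. Raimondo, *Purely nonlocal Hamiltonian formalism for systems of hydrodynamic type*, arXiv:0812.3317.

[K] K. S. Kedlaya, *Good formal structures for flat meromorphic connections, I: Surfaces*, arXiv:0811.0190.

[LMW] T. Li, X. Ma and C. P. Wang, *Deformation of hypersurfaces preserving the Möbius metric and a reduction theorem*, Adv. Math. 256 (2014), 156–205.

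[Ma] B. Malgrange, *Connexions méromorphes, II: le réseau canonique*, Invent. Math. 124 (1996).

[Mo] J. D. Moore, *Conformally flat submanifolds of Euclidean space*, Math. Ann. 225 (1977).

[T] R. Tojeiro, *Conformal immersions of warped products*, Geom. Dedicata 128 (2007).

[W] C. P. Wang, *Moebius geometry of submanifolds in $\mathbb S^n$*, Manuscripta Math. 96 (1998), 517–534.
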